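\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Gevrey Regularity for the Signature of fBm]{Exact Gevrey Regularity of the Density for the Area and the Signature of Fractional Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the derivatives of all orders of the density of the step-$N$ signature of $d$-dimensional fractional Brownian motion with $H>\frac14$. The exponents are optimal if $d\ge N$, and also if $d\geq 3$ and $H\le\frac12$. For $H\le \frac12$ we decide in every dimension and step whether the density is real analytic.
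\end{abstract}
\maketitle

\section{Introduction}

Let $B=(B^1,\dots,B^d)$, $d\ge2$, be a fractional Brownian motion with Hurst parameter $\frac14<H<1$, and fix $N\ge2$. Its signature
\[
S:=\sum_{k=0}^N\int_{0<t_1<\dots<t_k<1}dB_{t_1}\otimes\dots\otimes dB_{t_k}
\]
is defined as a limit along dyadic approximations \cite{CQ}. It lies in the free nilpotent group $G=\exp\g$, where $\g=V_1\oplus\dots\oplus V_N$ and $V_k\subset(\R^d)^{\otimes k}$ is spanned by the brackets of length $k$. When $d=N=2$, $\log S$ consists of $B_1$ and the L\'evy area. We write $p$ for the density of $S$ with respect to Haar measure; other terminal times are obtained by dilation.

We identify $Z\in\g$ with the right-invariant field $Zf(g)=\frac{d}{dt}\big|_{0}f(e^{tZ}g)$. Put $|g|_G:=\max_{k\geq1}|g^{(k)}|^{1/k}$, where $g^{(k)}$ is the $k$-th tensor level of $g$, and define
\begin{equation}\label{e.s}
s_k:=kH+k\Big(H+\frac12\Big)\sum_{j=k+1}^N\frac1j\quad(2\le k\le N),\qquad s_1:=\frac{1+s_2}{2}.
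\end{equation}
Our first two results are an upper bound and a matching lower bound.

\begin{theorem}\label{t.upper}
There is a constant $C$ such that, for all $m\ge1$, all unit vectors $Z_i\in V_{k_i}$ and all $g\in G$,
\[
|Z_1\cdots Z_m\,p(g)|\le C^m\,m^{s_{k_1}+\dots+s_{k_m}}\exp\big(-|g|_G^2/C\big).
\]
\end{theorem}

\begin{theorem}\label{t.lower}
Suppose that $d\ge N$, or that $d\ge3$ and $H\le\frac12$. For each $1\le k\le N$ there are $U_k\in V_k$ and $c>0$ such that
\[
\sup_G|U_k^mp|\ge c^m m^{s_km}\qquad(m\ge1).
\]
If $k=N$ and $H\le\frac12$, this holds for every $d\geq 2$. In all these cases, if $H\le\frac12$, the same lower bound holds at the identity for even $m$.
\end{theorem}

For $s\ge1$, the Gevrey class $\mathcal G^s$ consists of the functions which in exponential coordinates satisfy $|\partial^\beta f|\le C_K^{|\beta|+1}|\beta|^{s|\beta|}$ on each compact set $K$. Thus $\mathcal G^1$ is the class of real analytic functions. Let $s_*:=\max_ks_k$. One has $s_*=\max(H+\frac12,2H)$ for $N=2$, and $s_*\sim(H+\frac12)e^{-1/(2H+1)}N$ as $N\to\infty$.

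\begin{theorem}\label{t.analytic}
Suppose that $H\le\frac12$ or that $N=2$, and let $s\ge1$.
\begin{enumerate}
\item If $d\ge3$ or $N=2$, then $p\in\mathcal G^s$ if and only if $s\ge s_*$. If $(d,N)=(2,3)$, then $p\in\mathcal G^s$ if and only if $s\ge3H$.
\item The density $p$ is real analytic if and only if
\[
N=2\text{ and }H\le\tfrac12,\qquad\text{or}\qquad(d,N)=(2,3)\text{ and }H\le\tfrac13.
\]
When the inequality on $H$ is strict, $p\circ\exp$ extends to an entire function.
\end{enumerate}
\end{theorem}

Driscoll \cite{Dr} proved that $p$ is $C^\infty$ when $d=N=2$ and $\frac13<H<\frac12$. Theorem~\ref{t.analytic} shows that this density is entire. Smoothness for equations under H\"ormander's condition is due to Baudoin and Hairer \cite{BH} for $H>\frac12$, to Hairer and Pillai \cite{HP} for $H>\frac13$, and to Cass, Hairer, Litterer and Tindel \cite{CHLT} for $H>\frac14$. Hu and Tindel \cite{HT} treated a nilpotent class. The work closest to ours is that of Baudoin, Feng and Ouyang \cite{BFO}, who proved for all $d$, $N$ and $H>\frac14$ that $p$ is smooth, is positive, and has a Gaussian upper bound; see also \cite{GOT}. These results do not control how the derivatives grow with their order. For Brownian motion, analyticity in step two follows from explicit formulas \cite{Ga}, and the planar step-three kernel can be expressed through the quartic oscillator \cite{BGR}. We do not know of an earlier appearance of the general formula \eqref{e.s}.

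Some cases remain open. For $d=2$, $N\ge4$ and $H\le\frac12$, we only place the Gevrey order between $NH$ and $s_*$. For $H>\frac12$ and $N\ge3$, our lower bound requires $d\ge N$, and it concerns the supremum over $G$ rather than over a compact set.

The proofs rest on the following two statements, valid for each integer $n$.
\begin{enumerate}
\item[1.] The law of $S$ is within $Ce^{-cn}$ of a measure that can be differentiated $cn$ times, at a cost of $Cn^{s_k}$ for each derivative along $V_k$.
\item[2.] In suitable coordinates, the characteristic function of $S$ is at least $e^{-Cn}$ at a frequency whose $k$-th component is at least $n^{s_k}$.
\end{enumerate}
Statement 1 is Proposition~\ref{p.approx}, and Statement 2 follows from Proposition~\ref{p.small}. Both use a partition of $[0,1]$ with one time scale for each layer.

We borrow several ideas. Integration by parts in variables obtained by Nummelin splitting, and the passage from approximations to regularity by interpolation, are as in Bally and Caramellino \cite{BC1,BC2}. Counting bad intervals by Borell's inequality is as in \cite{CLL}. Reflection positivity of fractional Brownian motion is studied in \cite{JNO}.

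\section{Background}

Constants $C,c>0$ may change from line to line, and never depend on $n$ or $m$. We put $D:=\dim\g$, $\g':=V_2\oplus\dots\oplus V_N$ and $G':=\exp\g'$. The identity of $G$ is $\one$.

\subsection{The Cameron--Martin Space}

We take $B$ to be indexed by $\R$. Its Cameron--Martin space $\cH$, with functions taken modulo constants, has the norm
\[
\|h\|_\cH^2=c_H\int_\R|\zeta|^{2H-1}|\widehat{h'}(\zeta)|^2\,d\zeta .
\]
For an interval $J=[J_-,J_+]$ and a path $x$, let
\[
x^J(t):=|J|^{-H}\big(x(J_-+|J|t)-x(J_-)\big).
\]
This operation preserves the law of $B$ and the norm of $\cH$. Fix a smooth nondecreasing function $\phi_0$ with $\phi_0'\in C_c^\infty(0,1)$, $\phi_0(0)=0$ and $\phi_0(1)=1$.

\begin{lemma}\label{l.cm}\mbox{}
\begin{enumerate}
\item[(a)] Given $h\in\cH$ and non-overlapping intervals $J$, one can write $h^J(t)=tv_J+k_J(t)$ on $[0,1]$, with $v_J\in\R^d$ and $\sum_J\|k_J\|_\cH^2\le C\|h\|_\cH^2$. If $H\le\frac12$, one can take $v_J=0$.
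\item[(b)] If $\phi\in C_c^\infty(\R)$, then $\|\sum_{j\in\mathbb Z}c_j\phi(\cdot-j)\|_\cH^2\le C_\phi\sum_j c_j^2$.
\item[(c)] For $j\in\mathbb Z$, $|\langle\phi_0,\phi_0(\cdot-j)\rangle_\cH|\le C(1+|j|)^{-2H}$. If $H=\frac12$ and $j\ne0$, the inner product is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
According as $H<\frac12$, $H=\frac12$ or $H>\frac12$, $\|h\|_\cH^2$ is a multiple of
\[
\iint\frac{|h(t)-h(s)|^2}{|t-s|^{2+2H}}\,ds\,dt,\qquad\int|h'|^2,\qquad\iint\frac{|h'(t)-h'(s)|^2}{|t-s|^{2H}}\,ds\,dt .
\]
These integrals are superadditive over intervals. Part (a) follows from the Poincar\'e inequality and the extension theorem for $W^{H+1/2,2}(0,1)$, with $v_J=h^J(1)$ when $H>\frac12$. Part (b) follows from $\|h\|_\cH\le C\|h\|_{W^{2,2}}$. For (c), the Fourier transform of $|\zeta|^{2H-1}$ is a multiple of $|t|^{-2H}$ away from the origin, and the multiple vanishes when $H=\frac12$.
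\end{proof}

\subsection{Rough Paths}

Fix $\alpha<H$ close to $H$; in particular $\alpha>\frac14$, and $\alpha>\frac12$ if $H>\frac12$. A rough path will mean a weakly geometric $\alpha$-H\"older rough path on $[0,1]$, with homogeneous norm $\|x\|_\alpha$. Its signature over $J=[s,t]$ is written $S_{s,t}(x)$ or $S_J(x)$, and $S(x):=S_{0,1}(x)$. Signatures multiply under concatenation, and $|S_{s,t}(x)|_G\le C\|x\|_\alpha|t-s|^\alpha$. We use the following facts from \cite{FV1} and \cite[Chapters 8, 9, 15]{FV2}.

The norm $\|B\|_\alpha$ has a Gaussian tail, and $B^J$ has the law of $B$ as a rough path. For some $q\geq1$ with $\alpha+1/q>1$, every $h\in\cH$ has $q$-variation at most $C\|h\|_\cH|t-s|^H$ on $[s,t]$. Hence the translate $x+h$ is defined, and $\|x+h\|_\alpha\le C(\|x\|_\alpha+\|h\|_\cH)$. Almost surely, the lift of $B+h$ is the translate of the lift of $B$ for all $h\in\cH$. Closed balls of rough paths are compact in any weaker H\"older topology. Linear images, translations by smooth paths, and signatures are continuous in that topology. For smooth $h$,
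\begin{equation}\label{e.der}
\frac{d}{du}\Big|_{0}S(x+uh)\cdot S(x)^{-1}=\int_0^1\Ad_{S_{0,t}(x)}dh(t).
\end{equation}

If $Z\in V_k$, then $\Ad_gZ-Z$ lies in the layers above $k$, and
\begin{equation}\label{e.ad}
|(\Ad_gZ)^{(l)}|\le C|Z|\,|g|_G^{\,l-k}\qquad(l\ge k).
\end{equation}
For a real function $f$ we put $\|f\|_J:=\sup_J|f|+|J|^\alpha[f]_{\alpha,J}$, where $[f]_{\alpha,J}$ is the H\"older seminorm on $J$.

\subsection{Gaussian Measures}\label{s.gauss}

We need four standard inequalities; see \cite{Bo}, and \cite{Ro} for the last. Let $K,K'$ be closed symmetric convex sets.
\begin{itemize}
\item Borell: if $\prob(B\in A)\ge\frac12$, then with probability at least $1-e^{-u^2/2}$ one has $B=\omega+h$ with $\omega\in A$ and $\|h\|_\cH\le u$.
\item Anderson: for a centered Gaussian measure, no translate of $K$ has greater measure than $K$.
\item Cameron--Martin: $\prob(B-h\in K)\ge e^{-\|h\|_\cH^2/2}\,\prob(B\in K)$.
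\item Gaussian correlation: $\prob(B\in K\cap K')\ge\prob(B\in K)\prob(B\in K')$.
\end{itemize}

Suppose that finitely many smooth $h_i\in\cH$ have Gram matrix $\Gamma\le I$. Then, on an enlarged probability space,
\begin{equation}\label{e.dec}
B=B'+\sum_i\gamma_ih_i,
\end{equation}
where $\gamma$ is a standard Gaussian vector independent of $B'$. To see this, take $\gamma=(\langle h_i,B\rangle_\cH)_i+(I-\Gamma)^{1/2}\tilde\gamma$ with $\tilde\gamma$ standard Gaussian and independent of $B$, and compute covariances. The rough path $B'$ is the limit of its dyadic approximations, so it too is independent of $\gamma$.

\subsection{A Multiscale Partition}\label{s.part}

Given an integer $n\ge1$, put $M_k:=n^{s_k}$ and
\[
\rho_k:=M_k^{-1/k},\quad\sigma_k:=n^{H+1/2}\rho_k\quad(k\ge2),\qquad\rho_1:=\rho_2,\quad\sigma_1:=\sqrt n\,\rho_1 .
\]
Both sequences are nondecreasing, with $\rho_N=n^{-H}$ and $\sigma_N=\sqrt n$. Formula \eqref{e.s} is chosen so that $M_k=\sigma_kM_{k+1}$ for $1\le k<N$. Consequently
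\begin{equation}\label{e.scales}
\sigma_k^{\,l-k}M_l\le M_k\quad(l\ge k),\qquad M_1\rho_1=\sqrt n .
\end{equation}

Divide $[0,1]$ into consecutive \emph{stages} $I_k=[T_{k-1},T_k]$, $1\le k\le N$, made of \emph{blocks}. Stage $1$ is a single block $J_0$, and every other stage has $n$ blocks. The blocks of stage $k$ satisfy $|J|^H=\kappa\rho_k$, where $\kappa\in[N^{-H},1]$ is chosen to make the total length $1$. Then
\begin{equation}\label{e.T}
\sqrt n\,|I_k|^H\asymp\sqrt n\,T_k^H\asymp\sigma_k .
\end{equation}

\subsection{Perturbations of One Block}

Fix a probability density $\psi\in C_c^\infty(-1,1)$. In the Appendix we construct linearly independent functions $\phi_1,\dots,\phi_L\in C_c^\infty(0,1)$ for which the next two lemmas hold. We call a rough path $x$ \emph{$R$-good} if $\|x-t\,x(1)\|_\alpha\le R$. No bound on $x(1)$ is imposed, which matters when $H>\frac12$.

\begin{lemma}\label{l.split}
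Given $R,\epsilon>0$, there is $\delta>0$ with the following property. Let $x$ be $R$-good, let $Z\in\g'$ be a unit vector, and let $\gamma$ be standard Gaussian in $(\R^d)^L$. Then the law of $S(x+\epsilon\sum_{l=1}^L\gamma_l\phi_l)$ dominates $\delta$ times the law of $e^{\delta\eta Z}g$. Here $\eta$ has density $\psi$, and $g$ is an independent random element of $G$ whose law depends measurably on $x$.
\end{lemma}

\begin{lemma}\label{l.steer}
There is a constant $C$ such that, if $R\ge1$, $\|x\|_\alpha\le R$ and $|g|_G\le R$, then the set
\[
\Big\{\gamma\in(\R^d)^{L+1}:\ |\gamma|\le CR,\ \Big|g^{-1}S\Big(x+\sum_{l=0}^L\gamma_l\phi_l\Big)\Big|_G\le1\Big\}
\]
has Lebesgue measure at least $C^{-1}R^{-C}$.
\end{lemma}

For a block $J$ and $0\le l\le L$, we write $\phi_{J,l}(t):=|J|^H\phi_l((t-J_-)/|J|)$.

\section{Proof of Theorem \ref{t.upper}}

Fix an orthonormal basis $E_1,\dots,E_D$ of $\g$ that extends the standard basis $e_1,\dots,e_d$, with $E_i\in V_{k(i)}$. The normalized fields are $X_i:=E_i/M_{k(i)}$.

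\subsection{Integration by Parts}

The following lemma avoids factorials by using a different group of variables for each derivative.

\begin{lemma}\label{l.ibp}
Let $\Phi:\R^{r\times D}\to G$ be smooth. For $1\le q\le r$, let $A_q(\eta)$ be the matrix whose $i$-th column is $(\partial\Phi/\partial\eta_{q,i})\Phi^{-1}$, written in the basis $(X_j)$. Suppose that the entries of every $A_q^{-1}$ extend holomorphically to $\{\eta\in\mathbb C^{r\times D}:\|\eta\|_1<(D+1)r\}$ and are bounded there by $\Lambda$. If the $\eta_{q,i}$ are independent with density $\psi$, then for $m\le r$ and $f\in C_c^\infty(G)$,
\[
\big|\E\,(X_{j_1}\cdots X_{j_m}f)(\Phi(\eta))\big|\le(C\Lambda)^m\|f\|_\infty .
\]
\end{lemma}

\begin{proof}
Let $L_q:=\sum_i(A_q^{-1})_{i,j_q}\partial/\partial\eta_{q,i}$, so that $L_q(f\circ\Phi)=(X_{j_q}f)\circ\Phi$. If $\Psi$ is the density of $\eta$, the expectation equals $\int(f\circ\Phi)\,L_m^*\cdots L_1^*\Psi$.

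By induction, $L_q^*\cdots L_1^*\Psi$ is a sum of $(2D)^q$ terms $b\tilde\Psi$ of the following kind. The function $\tilde\Psi$ is obtained from $\Psi$ by differentiating at most once in each of the first $q$ rows. The function $b$ is holomorphic and bounded by $\Lambda^q$ on $\{\|\eta\|_1<(D+1)r-q\}$. Indeed, a new derivative falls either on a new row of $\Psi$, or on a holomorphic coefficient, where Cauchy's inequality applies on discs of radius one. Finally, $\Psi$ is supported in $\{\|\eta\|_1<Dr\}$ and $\|\tilde\Psi\|_{L^1}\le C^q$.
\end{proof}

\subsection{Approximation of the Law of $S$}

\begin{proposition}\label{p.approx}
For every $n$ there is a measure $\mu_n$ supported in $\{|g|_G\le C\sqrt n\}$, within $Ce^{-cn}$ of the law of $S$ in total variation, such that
\[
\Big|\int X_{j_1}\cdots X_{j_m}f\,d\mu_n\Big|\le C^m\|f\|_\infty\qquad(m\le cn,\ f\in C_c^\infty(G)).
\]
\end{proposition}

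\begin{proof}
We may assume that $n$ is large.

\emph{Step 1: good blocks.} Consider the functions $\epsilon\phi_{J_0,0}e_i$ and $\epsilon\phi_{J,l}e_i$, where $J\ne J_0$, $1\le l\le L$ and $1\le i\le d$. Apply Lemma~\ref{l.cm}(b) to each stage. It shows that their Gram matrix is at most $I$ for some $\epsilon>0$ independent of $n$. Decompose $B$ as in \eqref{e.dec}, so that on $[0,1]$
\[
B^{J_0}=(B')^{J_0}+\epsilon\gamma_0\phi_0,\qquad B^J=(B')^J+\epsilon\sum_{l=1}^L\gamma_{J,l}\phi_l\quad(J\ne J_0).
\]
Given $B'$, the block signatures $g_J:=S_J(B)$ are independent. Their ordered product is $S$.

The set $\{\omega:\sum_J\|\omega^J\|_\alpha^2\le Cn\}$ has probability at least $\frac12$. Also $\|B-B'\|_\cH\le|\gamma|\le C\sqrt n$ outside an event of probability $e^{-n}$. By Borell's inequality, with probability at least $1-2e^{-n}$ we have $B'=\omega+h$, with $\omega$ in this set and $\|h\|_\cH\le C\sqrt n$. Lemma~\ref{l.cm}(a) then gives
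\[
\sum_J\|(B')^J-t(B')^J(1)\|_\alpha^2\le C\sum_J\big(\|\omega^J\|_\alpha^2+\|k_J\|_\cH^2\big)\le Cn .
\]
For a suitable constant $R$, it follows that $(B')^J$ is $R$-good for all but $n/2$ blocks. When this happens, assign to each $i$ with $k(i)\ge2$ its own set of $\lfloor n/(2D)\rfloor$ good blocks in stage $k(i)$, as a function of $B'$.

\emph{Step 2: splitting.} Let $J$ be assigned to $i$. By Lemma~\ref{l.split} and dilation, the conditional law of $g_J$ can be realized as
\[
g_J=\exp(\theta_J\eta_JW_J)\,g_J',\qquad W_J:=\delta|J|^{k(i)H}E_i=\delta\kappa^{k(i)}X_i .
\]
Here $\theta_J$ is Bernoulli with parameter $\delta$, and $\eta_J$ has density $\psi$ and is independent of $(B',\theta_J,g'_J)$.

For $i\le d$, write the coordinate $\gamma_0^i$ as $n^{-1/2}$ times a sum of $n$ independent standard Gaussians. The Gaussian density dominates a multiple of $\psi$. Hence each summand can be realized as $\theta\eta+\gamma'$, where $\theta$ is Bernoulli with a fixed positive parameter, and $\eta$ has density $\psi$ and is independent of $(\theta,\gamma')$.

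Make all these choices independently given $B'$. With probability $1-Ce^{-cn}$, each index $i\le D$ has at least $r:=\lfloor cn\rfloor$ variables $\eta$ whose $\theta$ equals one. Call the first $r$ of them $\eta_{1,i},\dots,\eta_{r,i}$. Let $\mathcal F$ be generated by all the other variables of the construction, including $B'$. Given $\mathcal F$, the $\eta_{q,i}$ are independent with density $\psi$. If $t\in J_0$ or $t$ is an endpoint of a block, then $S_{0,t}$ is a polynomial $S_{0,t}(\eta)$ in these variables, of degree at most $N$. Put $\Phi(\eta):=S_{0,1}(\eta)$.

\emph{Step 3: partial products.} Let $\Omega$ be the event that $\|B^{J_0}\|_\alpha\le C\sqrt n$ and that $|S_{0,t}|_G\le C\sigma_k$ for every $k$ and every block endpoint $t\le T_k$. By \eqref{e.T} and the Gaussian tail bound, $\prob(\Omega)\ge1-e^{-n}$. Let $\Omega'\in\mathcal F$ be the event that Steps 1 and 2 succeed and $\prob(\Omega\mid\mathcal F)>0$. Then $\prob(\Omega')\ge1-Ce^{-cn}$, and we define $\mu_n:=\prob(\Omega',\,S\in\cdot\,)$.

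On $\Omega'$, the bounds defining $\Omega$ hold at some $\eta^0\in[-1,1]^{r\times D}$. We claim that for all real $\eta$ with $\|\eta\|_1\le(D+1)r$,
\begin{equation}\label{e.prefix}
|S_{0,t}(\eta)|_G\le C\sigma_k
\end{equation}
whenever $t\le T_k$ is a block endpoint or a point of $J_0$. Passing from $\eta^0$ to $\eta$ changes $\gamma_0$ by at most $C\sqrt n$, which proves the claim on $J_0$. At a later endpoint,
\[
S_{0,t}(\eta)=g_{J_0}(\eta)g_{J_0}(\eta^0)^{-1}\prod_J\exp\Big((\eta_J-\eta_J^0)\Ad_{S_{0,J_-}(\eta^0)}W_J\Big)\,S_{0,t}(\eta^0),
\]
where the ordered product runs over the selected blocks in $[0,t]$. Let $J$ lie in stage $j$, with $2\le j\le k$. By \eqref{e.ad}, level $l$ of $\Ad_{S_{0,J_-}(\eta^0)}W_J$ is at most
\[
C\rho_j^j\sigma_j^{\,l-j}=Cn^{-j(H+1/2)}\sigma_j^l\le C\sigma_k^l/n .
\]
After dilation by $1/\sigma_k$, the norms of the exponents therefore have a bounded sum, and the product is bounded. This proves \eqref{e.prefix}. The case $t=1$ gives the assertion on the support of $\mu_n$.

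\emph{Step 4: the matrices $A_q$.} If $\eta_{q,i}=\eta_J$, the corresponding column of $A_q$ is $\Ad_{S_{0,J_-}(\eta)}W_J$. If $i\le d$, then by \eqref{e.der} and \eqref{e.scales} the column is
\[
\epsilon\kappa\int_0^1\Ad_{S_{0,T_1u}(\eta)}X_i\,d\phi_0(u).
\]
Thus $A_q$ is triangular, with constant diagonal entries bounded away from zero. By \eqref{e.ad}, \eqref{e.prefix} and \eqref{e.scales}, an entry from layer $k$ to layer $l$ is at most $C\sigma_k^{\,l-k}M_l/M_k\le C$ on the real ball $\{\|\eta\|_1\le(D+1)r\}$.

The entries are polynomials of degree at most $N$, so they are also bounded by a constant on the complex ball. To see this, restrict to the plane spanned by $\operatorname{Re}\eta$ and $\operatorname{Im}\eta$, and use the equivalence of norms on polynomials of degree at most $N$ in two variables. Hence $A_q^{-1}$ is bounded on the complex ball, and Lemma~\ref{l.ibp} applies conditionally on $\mathcal F$.
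\end{proof}

\subsection{Summation of the Approximations}\label{s.sum}

Write $X^{(l)}$ for any product of $l$ normalized fields at parameter $n$. Invariant fields are skew-adjoint for Haar measure, and the local Sobolev inequalities they define are uniform over $G$. Proposition~\ref{p.approx} therefore shows that, for large $n$, $\mu_n$ has a density $p_n$ with
\[
\|X^{(l)}p_n\|_\infty\le C^ln^C\qquad(l\le cn).
\]
The difference $f_n:=p_{n+1}-p_n$ obeys the same bound. Its support has volume at most $n^C$, and $\|f_n\|_{L^1}\le Ce^{-cn}$. So the numbers $a_l:=\max\|X^{(l)}f_n\|_{L^2}$ satisfy $a_0\le Ce^{-cn}$ and $a_l\le C^ln^C$.

The identity $\|X_iu\|_{L^2}^2=-\langle u,X_i^2u\rangle$ gives $a_l^2\le a_{l-1}a_{l+1}$, and hence $a_l^2\le a_0a_{2l}$. A second use of the Sobolev inequality yields $\|X^{(m)}f_n\|_\infty\le C^me^{-cn}$ for $n\ge n_0:=C_1m$, where $C_1$ is a large integer.

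It suffices to prove the theorem for basis vectors $Z_i$. Put $\Sigma:=\sum_is_{k_i}$, so that $\Sigma\le Cm$. Since $p=p_{n_0}+\sum_{n\ge n_0}f_n$,
\[
|Z_1\cdots Z_mp(g)|\le C^mn_0^\Sigma\,1_{\{|g|_G^2\le Cn_0\}}+C^m\sum_{n\ge n_0}n^\Sigma e^{-cn}\,1_{\{|g|_G^2\le Cn\}} .
\]
The first indicator is at most $C^me^{-|g|_G^2}$, and $n^\Sigma e^{-cn/2}\le C^mm^\Sigma$. Theorem~\ref{t.upper} follows.\qed

\section{Proof of Theorem \ref{t.lower}}

\subsection{Reduction to a Small Ball Estimate}

Put $y_0:=d$, and choose letters $y_1,\dots,y_{N-1}\in\{1,\dots,d-1\}$ as follows. If $H>\frac12$, let $y_j=j$. If $H\le\frac12$, let them alternate as $1,2,1,2,\dots$. These choices are possible under the main hypothesis of the theorem. In the \emph{extra case} $H\le\frac12$, $d=2$, $k=N\geq3$, let all of them equal $1$.

Write $\langle g,w\rangle$ for the coefficient of a word $w$ in $g$, and set
\[
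z_j(g):=\langle g,y_{j-1}\cdots y_0\rangle,\qquad U_j:=[e_{y_{j-1}},[\dots,[e_{y_1},e_{y_0}]]]\in V_j .
\]
The letter $d$ occurs in every word of $U_j$, and only at the end of $y_{l-1}\cdots y_0$. It follows that $U_jz_l=\delta_{jl}$.

The group $G$ acts on row vectors $v\in\R^N$ on the right by
\[
(vg)_j:=\sum_{l\ge j}v_l\langle g,y_{l-1}\cdots y_j\rangle,
\]
the word being empty for $l=j$. Given $\xi^0\in\R^N$, let $\xi(t):=\xi^0S_{0,t}(B)$. Then
\[
d\xi_N=0,\qquad d\xi_j=\xi_{j+1}\,dB^{y_j},\qquad\sum_j\xi_j^0z_j(S)=\int_0^1\xi_1\,dB^d .
\]
The process $\xi$ depends only on $B^1,\dots,B^{d-1}$. Given these, the last integral is a limit of linear functionals of $B^d$, and translating $B^d$ by $h$ adds $\int_0^1\xi_1\,dh$ to it. It is therefore a centered Gaussian of variance $\|\xi_1\|_*^2$, where $\|f\|_*:=\sup\{\int_0^1f\,dh:\|h\|_\cH\le1\}$. Hence
\begin{equation}\label{e.char}
\E\exp\Big(i\sum_j\xi_j^0z_j(S)\Big)=\E\exp\Big(-\tfrac12\|\xi_1\|_*^2\Big).
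\end{equation}

\begin{proposition}\label{p.small}
For every $n$ there is $\xi^0$ with $\xi_k^0\ge M_k$ for all $k$ (in the extra case, for $k=N$) such that
\[
\prob\big(\|\xi_1\|_*^2\le Cn\big)\ge e^{-Cn}.
\]
\end{proposition}

Assume this for the moment, and take $n=m$. Integrating by parts $m$ times in \eqref{e.char} gives $\|U_k^mp\|_{L^1}\ge e^{-Cm}m^{s_km}$. By Theorem~\ref{t.upper}, for a large constant $K$ the region $\{|g|_G>K\sqrt m\}$ contributes at most half of this lower bound. Its complement has volume at most $Cm^C$. So $\sup_G|U_k^mp|\ge c^mm^{s_km}$, as required.

In proving Proposition~\ref{p.small} we may assume that $n$ is large.

\subsection{The Case $H\le\frac12$}

Let $\bar x$ be the piecewise linear path that moves by $-\sigma_ke_{y_k}$ at constant speed during stage $k<N$, and rests during stage $N$. Put
\[
\xi^0:=(0,\dots,0,M_N)S(\bar x)^{-1},\qquad\bar\xi(t):=\xi^0S_{0,t}(\bar x).
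\]
Since consecutive letters differ, $e^{ue_y}$ acts by $v_j\mapsto v_j+u1_{\{y_j=y\}}v_{j+1}$. Follow $\bar\xi$ backwards from $t=1$, using $\sigma_kM_{j+1}\le M_j$ for $j\geq k$, with equality for $j=k$. We find that $\xi_j^0\ge M_j$ for all $j$, and that on stage $k$
\begin{equation}\label{e.bar}
\bar\xi_j=0\quad(j<k),\qquad0\le\bar\xi_j\le2^NM_j\quad(j\ge k).
\end{equation}
In the extra case take $\bar x=0$ instead; then \eqref{e.bar} still holds.

Let $u_t:=S_{0,t}(\bar x)^{-1}S_{0,t}(B)$. For a large constant $C_2$, let $A$ be the event that
\begin{equation}\label{e.track}
|u_{J_+}|_G\le|J|^H\quad\text{for every block }J,
\end{equation}
that $\|B^{J_0}\|_\alpha\le C_2\sqrt n$, and that $\sum_{J\ne J_0}(1+\|B^J\|_\alpha)^{2N}\le C_2n$.

\begin{lemma}
On $A$ one has $\|\xi_1\|_*^2\le Cn$.
\end{lemma}

\begin{proof}
Young's inequality and Lemma~\ref{l.cm}(a) give
\[
\|f\|_*^2\le C\sum_J|J|^{2H}\|f\|_J^2 .
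\]
On a block $J$ of stage $k\ge2$ we have $\xi(t)=\bar\xi(J_-)\,u_{J_-}S_{J_-,t}(B)$. Block lengths are nondecreasing, so $|u_{J_-}|_G\le\rho_k$. By \eqref{e.bar},
\[
|J|^H\|\xi_1\|_J\le C(1+\|B^J\|_\alpha)^N\sum_{l\ge k}M_l\rho_k^l\le C(1+\|B^J\|_\alpha)^N,
\]
because $M_l\rho_k^l=(\rho_k/\rho_l)^l\le1$. On $J_0$, \eqref{e.scales} gives
\[
|J_0|^H\|\xi_1\|_{J_0}\le C\rho_1\sum_lM_l\sigma_1^{\,l-1}\le C\sqrt n .
\]
Summing the squares proves the lemma.
\end{proof}

\begin{lemma}
$\prob(A)\ge e^{-Cn}$.
\end{lemma}

\begin{proof}
Let $F\subset\cH$ be the space of paths $h_\gamma:=\sum_J\sum_{l=0}^L\gamma_{J,l}\phi_{J,l}$ with $\gamma_{J,l}\in\R^d$. Its dimension is at most $Cn$. Lemma~\ref{l.cm}(a) and the linear independence of $\phi_0,\dots,\phi_L$ give $\|h_\gamma\|_\cH\ge c|\gamma|$. Let $B_F$ be the orthogonal projection of $B$ onto $F$. It is standard Gaussian in $F$ and independent of $B-B_F$, so
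\begin{equation}\label{e.vol}
\prob(A)\ge e^{-Cn}\,\E\int1_A(B+h_\gamma)\,e^{-\|B_F+h_\gamma\|_\cH^2/2}\,d\gamma .
\end{equation}

For a path $x$, let $\Pi x:=\sum_Jx^J(1)\phi_{J,0}$, a smooth interpolation of $x$ at the block endpoints. Unit increments of $B$ at distance $j$ have covariance $O((1+j)^{2H-2})$. Applying Lemma~\ref{l.cm}(c) to each stage, we get
\[
\E\|\Pi B\|_\cH^2\le C\sum_{i,j\le n}(1+|i-j|)^{-2}\le Cn .
\]
We also have $|\bar x^{J_0}(1)|\le C\sqrt n$, and $|\bar x^J(1)|\le Cn^{H-1/2}\le C$ for $J\neq J_0$. The same lemma gives $\|\Pi\bar x\|_\cH^2\le Cn+Cn^{2H-1}n^{2-2H}\le Cn$. By Markov's inequality, with probability at least $\frac12$,
\[
\|B_F\|_\cH^2+\|\Pi B\|_\cH^2+\sum_J(1+\|B^J\|_\alpha)^{2N}\le Cn .
\]

Fix such a path $B$. For a large constant $C_3$, put $R_{J_0}:=C_3\sqrt n$, and $R_J:=C_3(1+\|B^J\|_\alpha)$ for $J\ne J_0$. We choose the vectors $\gamma_J=(\gamma_{J,l})_l$ in chronological order, so that $|\gamma_J|\le CR_J$ and $B+h_\gamma$ satisfies \eqref{e.track}. For this path,
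\[
u_{J_+}=g^{-1}S_J(B+h_\gamma),\qquad g:=u_{J_-}^{-1}S_J(\bar x).
\]
The element $g$ depends only on the earlier choices, and $|g|_G\le R_J|J|^H$. By Lemma~\ref{l.steer} and dilation, the admissible $\gamma_J$ form a set of measure at least $C^{-1}R_J^{-C}$. Since $\sum_J\log R_J\le Cn$, Fubini's theorem shows that the admissible $\gamma$ form a set of measure at least $e^{-Cn}$. If $C_2$ is large enough, $B+h_\gamma\in A$ for all of them.

In view of \eqref{e.vol}, it remains to check that $\|h_\gamma\|_\cH^2\le Cn$ for admissible $\gamma$. Lemma~\ref{l.cm}(b) gives $\|h_\gamma-\Pi h_\gamma\|_\cH^2\le C|\gamma|^2\le Cn$. Next,
\[
\Pi h_\gamma=\Pi\bar x-\Pi B+\Pi w,\qquad w:=B+h_\gamma-\bar x,
\]
and $|w|\le\rho_k$ at the block endpoints of stage $k$. Sum by parts in each stage and apply Lemma~\ref{l.cm}(b) to $\phi_0-\phi_0(\cdot-1)$. This gives $\|\Pi w\|_\cH^2\le Cn$.
\end{proof}

The two lemmas prove Proposition~\ref{p.small} for $H\le\frac12$.

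\subsection{The Case $H>\frac12$}

Now $y_j=j$ and all integrals are Young integrals. Take $\xi_j^0:=M_j$. Put $m_{j,k}:=M_j$ for $k\le j$, and $m_{j,k}:=\rho_k^{-j}$ for $k>j$. The relations of Section~\ref{s.part} give
\begin{equation}\label{e.m}
\rho_km_{j+1,k}=m_{j,k}\quad(k>j),\qquad\rho_km_{j+1,k}\le n^{-1/2}m_{j,k}\quad(k\le j).
\end{equation}
Let $A_j$ be the event that $\|\xi_j\|_J\le K_jm_{j,k}$ for every $k$ and every block $J$ of stage $k$, and that $\xi_j\ge M_j/2$ on $[0,T_{j-1}]$. It depends only on $B^j,\dots,B^{N-1}$, and $A_N$ is certain with $K_N=1$. We show that, for suitable constants $K_j$,
\begin{equation}\label{e.ind}
\prob(A_j\mid B^{j+1},\dots,B^{N-1})\ge e^{-Cn}\quad\text{on }A_{j+1}.
\end{equation}

Under this conditioning $Y(t):=\int_0^t\xi_{j+1}\,dB^j$ is a centered Gaussian process. On a block of stage $k$, Young's inequality gives
\begin{equation}\label{e.Y}
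\|Y-Y(J_-)\|_J\le C\rho_km_{j+1,k}\|(B^j)^J\|_\alpha .
\end{equation}
List in chronological order the variables $Y(J_-)/m_{j,k}$, for all $k$ and all blocks $J$ of stage $k$. When $j=1$, list also the variables $(|J|m_{1,k})^{-1}\int_{T_{k-1}}^{J_-}Y(t)\,dt$. Call the resulting sequence $(Y_i)$. Every term has variance at most $n^C$. By \eqref{e.m} and \eqref{e.Y}, all but at most $2N$ terms differ from a sum of at most two earlier terms by a variable of bounded variance.

An integer-valued variable with second moment $v$ has Shannon entropy at most $C+\frac12\log(1+v)$. By the chain rule, the sequence $(\lfloor2Y_i\rfloor)$ has entropy at most $Cn$. So $(Y_i)$ lies in some fixed cube of side $\frac12$ with probability at least $e^{-Cn}$. Anderson's inequality gives $\prob(\max_i|Y_i|\le\frac14)\ge e^{-Cn}$. Choose $R$ with $\prob(\|B^j\|_\alpha\le R)\ge\frac12$. By Gaussian correlation, the symmetric convex set
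\[
K:=\big\{\max_i|Y_i|\le\tfrac14,\ \max_J\|(B^j)^J\|_\alpha\le R\big\}
\]
has conditional probability at least $e^{-Cn}$. On $K$ we have $\|Y\|_J\le Cm_{j,k}$ on stage $k$. For large $n$ we also have $|Y|\le M_j/2$ on $[0,T_{j-1}]$.

Let $h(t):=-b\,\phi_0((t-T_{j-1})/|I_j|)$, where $b$ is chosen so that $\int_0^1\xi_{j+1}\,dh=-M_j$. On $A_{j+1}$ we have $0<b\le2\sigma_j$, and so $\|h\|_\cH^2\le Cn$ by \eqref{e.T}. Hence $B^j-h\in K$ with conditional probability at least $e^{-Cn}$. Write
\[
\xi_j(t)=\Big(M_j+\int_0^t\xi_{j+1}\,dh\Big)+\int_0^t\xi_{j+1}\,d(B^j-h).
\]
The term in parentheses equals $M_j$ before stage $j$ and vanishes after it. On the blocks of stage $j$ its norm is at most $CM_j$. Thus $B^j-h\in K$ implies $A_j$, which proves \eqref{e.ind}.

Iterating, and keeping the additional constraints imposed for $j=1$, we obtain an event of probability at least $e^{-Cn}$ on which the following holds. For $k\ge2$, let $\tau$ be the block length of stage $k$, and let $f(u):=\tau^H\xi_1(T_{k-1}+\tau u)1_{[0,n]}(u)$. Then both $f$ and $F(u):=1_{[0,n]}(u)\int_0^uf$ are bounded by $C$. Since $\hat f(\zeta)=i\zeta\hat F(\zeta)+F(n)e^{-in\zeta}$, splitting the integral at $|\zeta|=1$ gives
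\[
\|\xi_11_{I_k}\|_*^2=c\int|\hat f(\zeta)|^2|\zeta|^{1-2H}d\zeta\le C\big(\|f\|_{L^2}^2+\|F\|_{L^2}^2+F(n)^2\big)\le Cn .
\]
On stage $1$ the rescaled function is supported in $[0,1]$ and bounded by $C\rho_1M_1=C\sqrt n$, so the same estimate holds. This completes the proof of Proposition~\ref{p.small}.

\subsection{Derivatives at the Identity}\label{s.id}

Let $H\le\frac12$. For $0\le t\le\frac12$, put $B^\pm_t:=B_{\pm t}$. In each coordinate, the cross-covariance of $B^+$ and $B^-$ is
\[
Q(s,t)=\tfrac12\big(s^{2H}+t^{2H}-(s+t)^{2H}\big).
\]
It vanishes for $H=\frac12$. For $H<\frac12$ it is a positive multiple of
\[
\int_0^\infty(1-e^{-\lambda s})(1-e^{-\lambda t})\lambda^{-1-2H}d\lambda,
\]
so it is a covariance. The covariance of $B^+$ minus $Q$ is half the covariance of $B^+-B^-$. We may therefore realize $B^\pm$ as $W+W^\pm$, where the three processes are independent and $W^+,W^-$ have the same law.

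The signature of $B$ over $[-\frac12,\frac12]$ is $S_{0,1/2}(B^-)^{-1}S_{0,1/2}(B^+)$. Hence the law of $S$ is a mixture of laws of $g_1^{-1}g_2$, with $g_1,g_2$ independent and identically distributed. It follows that $p$ is a positive definite function on $G$. Write $p(g)=\langle\pi(g)v,v\rangle$ with $\pi$ unitary. The Cauchy--Schwarz inequality gives
\begin{equation}\label{e.pd}
|Z^mp(g)|^2\le p(\one)\,|Z^{2m}p(\one)|\qquad(Z\in\g,\ g\in G).
\end{equation}
Taking $Z=U_k$ finishes the proof of Theorem~\ref{t.lower}.\qed

\section{Proof of Theorem \ref{t.analytic}}

\subsection{The Planar Signature of Step Three}

In this case the first two exponents in \eqref{e.s} can be lowered.

\begin{proposition}\label{p.planar}
Let $(d,N)=(2,3)$ and $(s_1',s_2',s_3'):=(H+\frac23,\,2H+\frac13,\,3H)$. For unit vectors $Z_i\in V_{k_i}$,
\[
\|Z_1\cdots Z_mp\|_\infty\le C^mm^{s'_{k_1}+\dots+s'_{k_m}} .
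\]
\end{proposition}

\begin{proof}
Put $E_3:=[e_1,e_2]$ and $E_4:=[e_1,E_3]$. We first work in the Engel group $G/\exp(\R[e_2,E_3])$, with basis $e_1,e_2,E_3,E_4$. Set
\[
\sigma:=n^{1/3-H},\quad M_k:=n^{s_k'}=n\sigma^{-k},\quad\rho_1=\rho_2:=\sigma/\sqrt n,\quad\rho_3:=n^{-H},
\]
and define the blocks and the fields $X_i$ from these values. As before, $M_1\rho_1=\sqrt n$ and $M_k\rho_k^k=1$ for $k=2,3$. If the $e_1$-coordinate of $g$ is $\sigma b$, then
\begin{equation}\label{e.engel}
\Ad_gX_2=X_2+bX_3+\tfrac12b^2X_4,\quad\Ad_gX_3=X_3+bX_4,\quad\Ad_gX_4=X_4 .
\end{equation}
We prove Proposition~\ref{p.approx} in this group, with the following changes.

Let $K$ be a large constant. In Step 1, decompose $B^1$ first. Let $J^*$ be the first block of stage $2$ at whose left endpoint $|(B')^1|>K\sigma$, if there is one. In that case add $\epsilon\phi_{J^*,0}e_2$, with coefficient $\gamma^*$, to the family used to decompose $B^2$. This is legitimate because $J^*$ is independent of $B^2$, and $\epsilon$ can be chosen independently of $J^*$ and $K$.

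In Step 2, if $J^*$ exists, split none of the blocks of stage $2$. Instead obtain the variables $\eta_{q,3}$ from $\gamma^*$, in the way that the $\eta_{q,1}$ are obtained from $\gamma_0^1$, and include the other coefficients on $J^*$ in $\mathcal F$.

In Step 3, let $\Omega$ be the event on which $|S|_G$, $|\gamma_0|$ and $\|B^{J_0}\|_\alpha$ are at most $C\sqrt n$, and on which the increments of $B^1$ across the blocks of stage $2$ and its oscillation on $J^*$ are at most $C\sigma$. A union bound gives $\prob(\Omega)\ge1-e^{-n}$, with $C$ independent of $K$. Moving from $\eta^0$ to any point of the complex ball changes $B^1$ by $O(\sigma)$.

We now examine $A_q$. Its first two columns are bounded and triangular as in Step 4, and its last column is a constant multiple of $X_4$. If $J^*$ does not exist, then $|B^1|\le(K+C)\sigma$ at all left endpoints in stage $2$. By \eqref{e.engel}, the third column is then bounded and triangular too.

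If $J^*$ exists, the second and third columns are
\[
\epsilon\kappa\int_0^1\big(X_2+b(u)X_3+\tfrac12b(u)^2X_4\big)\,d\phi_0(u),\qquad b(u):=B^1_{J_-+|J|u}/\sigma,
\]
with $J=J_0$ and $J=J^*$ respectively. On $J_0$ we have $|b|\le C$. On $J^*$ we have $|b-b^*|\le C$, where $b^*:=(B')^1_{J^*_-}/\sigma$ satisfies $K<|b^*|\le K+C$. These constants do not depend on $K$. The determinant of $A_q$ is the difference of the two averages of $b$, times a constant bounded away from zero. For $K$ large, it is therefore bounded away from zero on the complex ball.

In both cases Lemma~\ref{l.ibp} applies. Level $l$ of each column is $O(\sigma^l/n)$. Integrating along the segment from $\eta^0$ to $\eta$ shows that $\Phi(\eta)\Phi(\eta^0)^{-1}$ has homogeneous norm at most $C\sigma\le C\sqrt n$, which gives the support condition. Section~\ref{s.sum} now yields the bound of Theorem~\ref{t.upper} on the Engel group, with the exponents $s'_k$.

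To return to $G$, use exponential coordinates $(u,z)\in(V_1\oplus V_2)\times V_3$. For a unit vector $\vartheta\in V_3\cong\R^2$, let $p_\vartheta(u,w)$ be the density of $(u,\langle z,\vartheta\rangle)$. By rotation invariance, each $p_\vartheta$ is a copy of the Engel density. Invariant fields commute with passage to a quotient, and the field $\vartheta$ acts as $\partial_w$. Hence, for $j=0$ and $j=3$,
\[
|\lambda|^j\Big|\int e^{i\lambda\langle z,\vartheta\rangle}Z_1\cdots Z_mp\,dz\Big|\le\int|\partial_w^jZ_1\cdots Z_mp_\vartheta|\,dw\le C^mm^{\sum s'_{k_i}},
\]
uniformly in $u$, $\vartheta$ and $\lambda$. Fourier inversion in $z$ completes the proof.
\end{proof}

\subsection{Conclusion}

In the definition of $\mathcal G^s$, partial derivatives may be replaced by arbitrary products of fields from an analytic frame \cite{Ne,GW}. Theorem~\ref{t.upper} therefore gives $p\in\mathcal G^s$ for $s\ge\max(1,s_*)$. If $(d,N)=(2,3)$, Proposition~\ref{p.planar} gives $p\in\mathcal G^s$ for $s\ge\max(1,3H)$.

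Conversely, suppose that $p\in\mathcal G^s$. Then $t\mapsto p(e^{tU_k})$ is of Gevrey order $s$ near zero. If $H\le\frac12$, Theorem~\ref{t.lower} forces $s\ge NH$ in every dimension, and $s\ge s_*$ when $d\ge3$ or $N=2$.

Now let $N=2$ and $H>\frac12$, so that $s_*=s_2$. We claim that the characteristic function of $\log S$ is nonnegative. An orthogonal change of coordinates puts the area frequency into $2\times2$ blocks. A further rotation in each block makes the linear frequency involve only the second coordinate of that block. Given the first coordinates of the blocks, the phase is then a centered Gaussian, which proves the claim. So $p\circ\exp$ is positive definite on the vector space $\g$, and \eqref{e.pd} holds for the constant field $U_2$. Theorem~\ref{t.lower} again gives $s\ge s_*$. This proves (1).

Part (2) follows from (1) when $N=2$ or $(d,N)=(2,3)$. If $N\ge4$, then $NH>1$. If $N=3$ and $d\ge3$, then $s_2=(8H+1)/3>1$. In neither case is $p$ analytic.

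Finally, under the strict inequalities in (2), all the relevant exponents are at most some $s<1$. Then
\[
\Big|\frac{d^m}{dt^m}p(e^{tZ})\Big|\le(C|Z|)^mm^{sm}\qquad(t\in\R,\ Z\in\g).
\]
So the Taylor series of $p\circ\exp$ at zero has infinite radius of convergence and represents the function.\qed

\section{Appendix}

\subsection{Construction of $\phi_1,\dots,\phi_L$}

Write $\gamma\cdot\phi:=\sum_{l=1}^L\gamma_l\phi_l$. The next lemma is a form of the accessibility theorem of Sussmann and Jurdjevic \cite{SJ}. Related submersions are used in \cite{BFO,GOT}.

\begin{lemma}\label{l.sub}
There are linearly independent $\phi_1,\dots,\phi_L\in C_c^\infty(0,1)$ with the following properties.
\begin{enumerate}
\item[(i)] The map $\gamma\mapsto S(te_1+\gamma\cdot\phi)e^{-e_1}$, from $(e_1^\perp)^L$ to $G'$, is a submersion at some point.
\item[(ii)] The map $\gamma\mapsto S(\gamma\cdot\phi)$, from $(\R^d)^L$ to $G'$, is a submersion at some point where its value is $\one$.
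\end{enumerate}
\end{lemma}

\begin{proof}
The ideal generated by $e_1^\perp\subset V_1$ is $\mathfrak n:=e_1^\perp\oplus\g'$. Consider a path $te_1+h$, where $h\in C_c^\infty((0,t_0),e_1^\perp)$ and $t_0<1$. Let $F\subset\mathfrak n$ be the span of the vectors $\Ad_{S_{0,t}}v$, for $t\le t_0$ and $v\in e_1^\perp$.

Fix $t_1\in(t_0,1)$. If $F\ne\mathfrak n$, we can enlarge $F$ by replacing $t_0$ with $t_1$ and adding to $h$ a function supported in $(t_0,t_1)$. Suppose not. By approximation in $1$-variation, $\Ad_{S_{0,t_0}}^{-1}F$ then contains $\Ad_{e^{b_1u_1}\cdots e^{b_ju_j}}v$ for all $u_i\in e_1+e_1^\perp$ and all small $b_i\ge0$. Differentiating, it contains all brackets $[u_1,[\dots,[u_j,v]]]$, $j\geq0$. These span $\mathfrak n$, which is a contradiction.

After finitely many steps we have $F=\mathfrak n$, so the vectors $\Ad_{S_{0,t}}v-v$ span $\g'$. A linear functional that annihilates \eqref{e.der} for all directions in $C_c^\infty((0,1),e_1^\perp)$ is constant along each curve $\Ad_{S_{0,t}}v$. It therefore vanishes on $\g'$. Hence finitely many directions give derivatives that span $\g'$, and their components, together with those of $h$, give (i).

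Choose $\chi\in C_c^\infty(0,1)$ equal to $t$ on an interval containing all the supports. Then $S(\chi e_1+\gamma\cdot\phi)=S(te_1+\gamma\cdot\phi)e^{-e_1}$, so adjoining $\chi$ makes the map in (ii) a submersion at some point. Now adjoin $\phi(2t)$ and $\phi(2-2t)$ for each function $\phi$ obtained so far. Running the corresponding path at double speed and then retracing it gives a submersion point with value $\one$. Both properties survive enlargement of the span, so we finish by choosing a basis.
\end{proof}

We shall use the following consequence of the inverse function theorem. Let $F_\vartheta$ be maps from a Euclidean space to a Lie group, depending continuously on $\vartheta$ in $C^1_{\mathrm{loc}}$, and let $F_{\vartheta_0}$ be a submersion at $\gamma^0$. Then, for $\vartheta$ near $\vartheta_0$, the image under $F_\vartheta$ of Lebesgue measure on the unit ball about $\gamma^0$ dominates a fixed multiple of Haar measure on a fixed neighborhood of $F_{\vartheta_0}(\gamma^0)$. We refer to this as \emph{local minorization}.

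\subsection{Proof of Lemma \ref{l.split}}

Write $x=y+tv$, with $v=x(1)$ and $\|y\|_\alpha\le R$. After a rotation, $v=|v|e_1$. Put $\theta:=1/(1+|v|)$ and $\Lambda_\theta:=\diag(\theta,1,\dots,1)$. The map $\Lambda_\theta$ induces an automorphism of $G$ and a contraction of $\g$. It sends $S(x+\epsilon\gamma\cdot\phi)$ to
\[
F_{y,\theta}(\gamma):=S\big(\Lambda_\theta y+(1-\theta)te_1+\epsilon\Lambda_\theta(\gamma\cdot\phi)\big).
\]
This polynomial map takes values in a coset of $G'$. It is defined, and depends continuously on its parameters, on the compact set $\{\|y\|_\alpha\le R\}\times[0,1]$.

Each $F_{y,\theta}$ is a submersion onto its coset at some point. To see this, replace $\gamma$ by $\lambda\gamma$ and let $\lambda\to\infty$. If $\theta>0$, compose with the dilation by $1/\lambda$; the limit is $S(\epsilon\Lambda_\theta(\gamma\cdot\phi))$, and Lemma~\ref{l.sub}(ii) applies. If $\theta=0$, compose with $\diag(1,1/\lambda,\dots,1/\lambda)$; the limit is $S(te_1+\epsilon\Lambda_0(\gamma\cdot\phi))$, and Lemma~\ref{l.sub}(i) applies.

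Apply local minorization to $F_{y,\theta}(\gamma)F_{y,\theta}(0)^{-1}$, and take a finite cover of the parameter set. We obtain $c>0$, a neighborhood $O$ of $\one$ in $G'$, and a measurable function $b=b(y,\theta)\in G$, such that the law of $F_{y,\theta}(\gamma)b^{-1}$ dominates $c$ times Haar measure on $O$.

Choose a bounded neighborhood $O'$ of $\one$ in $G'$ and $0<\delta\le c|O'|$ such that $e^WO'\subset O$ for all $W\in\g'$ with $|W|\le\delta$. Let $u$ be uniform on $O'$ and independent of $\eta$. Then $e^{\delta\eta\Lambda_\theta Z}u$ takes values in $O$ and has density at most $1/|O'|$. So the law of $F_{y,\theta}(\gamma)$ dominates $\delta$ times the law of $e^{\delta\eta\Lambda_\theta Z}ub$. Applying $\Lambda_\theta^{-1}$ proves the lemma.\qed

\subsection{Proof of Lemma \ref{l.steer}}

The function $\phi_0$ supplies the first layer. By Lemma~\ref{l.sub}(ii), the map $\gamma\mapsto S(\sum_{l=0}^L\gamma_l\phi_l)$ is therefore a submersion onto $G$ at a point $\gamma^0$ where its value is $\one$. Local minorization applies to $\gamma\mapsto S(y+\sum_l\gamma_l\phi_l)$ for all $y$ with $\|y\|_\alpha$ small, and gives a fixed neighborhood $O$ of $\one$.

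Take $y=x/\lambda$, where $\lambda=CR$ and $C$ is large. The dilation by $1/\lambda$ of $\{g':|g^{-1}g'|_G\le1\}$ lies in $O$ and has Haar measure at least $c\lambda^{-ND}$. Its preimage in the unit ball about $\gamma^0$ thus has Lebesgue measure at least $c\lambda^{-ND}$. Multiplying this preimage by $\lambda$ gives the result.\qed

\end{document}
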